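# Zeros of ferromagnetic clock models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complex zeros of the $q$-state clock model on $\mathbb Z^d$ in an external field. The Lee–Yang theorem fails for this model, already for a single spin when $q=6$. We prove that, for every even $q\ge4$ and every temperature, the zeros nevertheless stay away from each positive field, uniformly over finite regions whose boundary is aligned with the field. Hence the model has no phase transition in a positive field, and its partition function has a deterministic polynomial-time approximation scheme. To our knowledge, for $q\ge6$ these conclusions were previously available only in perturbative regimes.

## 1. Introduction

The Lee–Yang theorem [LY52] implies that a ferromagnetic Ising model has no phase transition in a nonzero field. It also leads to deterministic counting algorithms at all temperatures [LSS19]. The theorem extends to plane rotators, whose spins range over the whole circle. The clock models lie between these two cases, and for them much less is known.

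We first define the model. Let $\Theta=\frac{2\pi}{q}\mathbb Z/2\pi\mathbb Z$ and $d\ge2$. For a finite $\Lambda\subset\mathbb Z^d$, let $E_\Lambda$ be the set of edges meeting $\Lambda$, and put $\theta_v=0$ outside $\Lambda$. The partition function is
$$
Z_\Lambda(\boldsymbol J,\boldsymbol z)=\sum_{\theta\in\Theta^\Lambda}\exp\Big(\sum_{uv\in E_\Lambda}J_{uv}\cos(\theta_u-\theta_v)+\sum_{v\in\Lambda}z_v\cos\theta_v\Big).
$$
We write $Z_\Lambda(\beta,h)$ when all couplings equal $\beta$ and all fields equal $h$. The case $q=2$ is the Ising model, $q=3$ is a Potts model, and $q=4$ is a pair of independent Ising models.

The general Lee–Yang theorems cover scalar spins whose single-spin law has the Lee–Yang property [New74], and rotation invariant vector spins [Dun79, LS81]. See [FR12] for a survey, and [OD26, MC26] for recent extensions to any number of components. Clock spins are not covered, and the conclusion is in fact false for them. An isolated spin with $q=6$ has partition function $2\cosh z+4\cosh(z/2)$, which vanishes at
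$$
z=2\pi i+2\operatorname{arcosh}\tfrac{1+\sqrt3}{2}.
$$
This leaves the following question.

**Question 1.** Let $q\ge5$. Is the clock model on $\mathbb Z^d$ free of phase transitions at every $\beta>0$ and $h>0$?

A positive answer is often assumed in the physics literature, because the field breaks the rotation symmetry; see for example [Žuk26]. That reason is insufficient. For $q=3$, the model on the complete graph has a first-order transition in a small positive field [BCC06]. Convergent expansions apply at high temperature, in a strong field, and at low temperature (see [BBCK04, FV17], and [HPR20] for algorithms). We know of no proof covering the intermediate temperatures for any $q\ge5$.

We answer Question 1 for all even $q$.

**Theorem 2.** Let $q\ge4$ be even, $d\ge2$ and $\beta,h>0$.

1. The free energy is real analytic in $(\beta,h)$.
2. There is exactly one Gibbs measure on $\mathbb Z^d$, and its truncated correlations decay exponentially.
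3. There is a deterministic fully polynomial-time approximation scheme (FPTAS) for $Z_\Lambda(\beta,h)$, where the input is any finite $\Lambda\subset\mathbb Z^d$.

Our main result on zeros is the following.

**Theorem 3.** Under the same assumptions there is $\delta>0$ such that, for every finite $\Lambda$,
$$
Z_\Lambda(\boldsymbol J,\boldsymbol z)\ne0\quad\text{whenever } |J_e-\beta|\le\delta \text{ and } \operatorname{dist}\big(z_v,[h,\infty)\big)\le\delta \text{ for all } e,v.
$$

We use a monotone random-cluster representation with one layer for each spin component, introduced for rotators by Chayes [Cha98]. Ott [Ott20] showed how mixing of such a representation yields analyticity. D'Alimonte and Lammers [DL26] carried this out for rotators in zero field above the critical temperature. Their work is the closest to ours, and Section 5 follows the same route. In their regime exponential decay holds by the definition of the critical point. Our main task is to prove decay at every temperature.

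We treat the two components separately. A field transverse to the given one changes only the phases of the Fourier weights, to first order, so it cannot produce order. This is the mechanism of Vafa and Witten [VW84]. Since $\Theta$ is finite and $h>0$, it survives a small increase of the transverse coupling. That leaves room for a sharp-threshold argument. We then pass to the longitudinal component by a correlation inequality in a frame rotated by $\pi/q$.

Throughout, $q\ge4$ is even, and real fields satisfy $h_v\ge h$. The constants $c,C>0$ depend only on $q,d,\beta,h$. We write $B_s=[-s,s]^d\cap\mathbb Z^d$ and $S_s=B_s\setminus B_{s-1}$, and $\partial B$ for the outer vertex boundary of $B$.

## 2. Barvinok's interpolation

We need a standard consequence of the Kotecký–Preiss criterion; see [KP86] or [FV17, Chapter 5].

**Proposition 4.** For every $D$ there is $\kappa>0$ with the following property. Give each finite connected vertex set $\Gamma$ of a graph of maximum degree $D$ a complex weight with $|w(\Gamma)|\le\kappa^{|\Gamma|}$. Suppose that $M=\sum_\Gamma|w(\Gamma)|e^{|\Gamma|}$ is finite. Then the sum of $\prod w(\Gamma)$, over all finite families of disjoint and mutually non-adjacent sets, has modulus at least $e^{-M}$.

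The function $Z_\Lambda$ need not be a polynomial in any power of $e^{-h}$, so we give each spin value its own activity. For $w\in\mathbb C^{\Theta\setminus\{0\}}$, let
$$
P_\Lambda(w)=\sum_{\theta\in\Theta^\Lambda}\ \prod_{uv\in E_\Lambda}e^{\beta(\cos(\theta_u-\theta_v)-1)}\prod_{v:\theta_v\neq0}w_{\theta_v}.
$$
With $w(h)_a=e^{h(\cos a-1)}$ we have $Z_\Lambda(\beta,h)=e^{\beta|E_\Lambda|+h|\Lambda|}P_\Lambda(w(h))$. Let $\Omega$ be the interior of the set on which no $P_\Lambda$ vanishes.

The next lemma applies the method of Barvinok [Bar16] and of Patel and Regts [PR17]. The parameters are fixed, and we count arithmetic operations.

**Lemma 5.** If $w(h')\in\Omega$ for all $h'\ge h$, then $Z_\Lambda(\beta,h)$ has an FPTAS.

*Proof.* Proposition 4, applied to the components of $\{v:\theta_v\ne0\}$, shows that $0\in\Omega$. So $\Omega$ contains a path from $0$ to $w(h)$, and hence a polynomial one. This polynomial maps a thin neighbourhood of $[0,1]$ into $\Omega$. By [Bar16, Lemma 2.2.3], there are $R>1$ and a polynomial map $p$ with $p(0)=0$, $p(1)=w(h)$ and $p(\{|z|\le R\})\subset\Omega$.

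The polynomial $P_\Lambda(p(z))$ has degree $O(|\Lambda|)$ and no zeros in this disk. Thus $m=O(\log(|\Lambda|/\varepsilon))$ Taylor coefficients of its logarithm give $\log P_\Lambda(w(h))$ within $\varepsilon$ [Bar16, Lemma 2.2.1].

To compute them, write $\log P_\Lambda(p(z))=\sum_{A\subseteq\Lambda}c_A(z)$, where
$$
c_A(z)=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\log P_{A'}(p(z)).
$$
If each vertex has its own variable, then $c_A$ collects the monomials involving exactly the variables of $A$. Hence $c_A=O(z^{|A|})$. Also $c_A=0$ for disconnected $A$, since $P$ factorises over components. There are $|\Lambda|e^{O(m)}$ connected sets of size at most $m$, and each can be processed in time $e^{O(m)}$. ∎

## 3. The two-layer representation

Put $x_v=\cos\theta_v$, $y_v=\sin\theta_v$, $r_v=|y_v|$ and $\bar r_v=\sqrt{1-r_v^2}$. As $q$ is even, either component of a spin can be reflected. Given $r$, the signs of $x$ and of $y$ therefore form two independent ferromagnetic Ising models. A vanishing component receives a dummy sign.

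We also introduce a parameter $t\in[0,1]$, multiplying the spin weight by
$$
\exp\Big(t\sum_{uv}y_uy_v+t\sum_vy_v^2\Big).
$$
In the applications $t=0$, except in Section 4.1.

Each lattice edge $uv$ has a *$y$-copy* with coupling $K=(\beta+t)r_ur_v$ and an *$x$-copy* with coupling $K=\beta\bar r_u\bar r_v$. Each vertex $v$ also has an $x$-edge to a ghost vertex $\mathfrak g$, with coupling $K=h_v\bar r_v$. The *coordinates* of a finite set $B$ are the values $r_v$ for $v\in B$ and the states $\omega_e\in\{0,1\}$ of the edges meeting $B$.

A boundary condition $\xi$ specifies $r_w\in[0,1]$ on $\partial B$, a wiring of $\partial B$ in the $y$-layer, and a wiring of $\partial B\cup\{\mathfrak g\}$ in the $x$-layer. Define
$$
\mu_B^\xi(r,\omega)\ \propto\ 2^{k^\xi(\omega)}\prod_{v\in B}n(r_v)e^{tr_v^2}\prod_e e^{-K_e}\big(e^{2K_e}-1\big)^{\omega_e}.
$$
Here $n(r)=|\{\theta\in\Theta:|\sin\theta|=r\}|$, and $k^\xi$ counts the clusters of both layers. Given all other coordinates, those of a subset $B'$ have law $\mu_{B'}^{\xi'}$ for the induced boundary condition $\xi'$.

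The Edwards–Sokal coupling [Gri06] opens each edge with equal signs at its ends with probability $1-e^{-2K_e}$. The ghost has sign $+$. If we fix arbitrary unit vectors on $\partial B$, the resulting law of $(r,\omega)$ is $\mu_B^\xi$, with equal signs wired together, conditioned on opposite signs not being connected.

A configuration is *higher* if it has larger $r$, more open $y$-edges and fewer open $x$-edges. Boundary conditions are ordered likewise. The highest, $\top$, represents the boundary vector $(x,y)=(0,1)$. The lowest, $\bot$, represents $(1,0)$. Neither involves any conditioning.

Call an ordering of the coordinates *admissible* if every edge comes after its endpoints in $B$.

**Lemma 6.** In an admissible ordering, the law of each coordinate given the earlier ones is stochastically increasing in those coordinates and in $\xi$, and decreasing in the fields.

*Proof.* The factors of the revealed edges do not involve unrevealed values of $r$. So these values have weight $I^yI^x\prod n(r_v)e^{tr_v^2}$. Here $I^y$ and $I^x$ are Ising partition functions in which revealed edges are deleted and the open ones are added to the wirings. Writing $\sigma$ and $\tau$ for the two sets of signs,
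$$
\frac{\partial\log I^y}{\partial r_v}=(\beta+t)\sum_{u\sim v}r_u\langle\sigma_u\sigma_v\rangle,\qquad
\frac{\partial\log I^x}{\partial \bar r_v}=\beta\sum_{u\sim v}\bar r_u\langle\tau_u\tau_v\rangle+h_v\langle\tau_v\rangle. \tag{1}
$$
Raise the other values of $r$, the revealed edges or $\xi$, or decrease the fields. By Griffiths' inequalities, the first expression increases and the second decreases. Since $\bar r_v$ decreases with $r_v$, the single-site conditional law of $r_v$ increases. Holley's criterion [GHM01, Section 4] gives the same for the joint law of the unrevealed $r$. Given $r$, the edges follow two independent random-cluster measures, each monotone in its couplings and wirings. This proves the claim for edges too. ∎

We can now sample the coordinates in an admissible order, applying conditional quantile functions to independent uniform variables. The sample is increasing in these variables and in $\xi$. In particular, $\mu_B^\xi$ satisfies the FKG inequality, increases with $\xi$, and decreases with the fields.

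The next lemma is the OSSS inequality [OSSS05], with the proof of Duminil-Copin, Raoufi and Tassion [DRT19]. For related extensions to measures with vertex variables, see [GKP24, PV26]. Let $\zeta_i$ list the vertex and $y$-edge coordinates, with each $r_v$ replaced by its rank among the possible values.

**Lemma 7.** Let $f$ be the indicator of an increasing event in the $\zeta_i$. Suppose that a decision tree determines $f$, queries in an admissible order, and queries $\zeta_i$ with probability $\delta_i$. Then, under $\mu=\mu_B^\xi$,
$$
\operatorname{Var}f\le\sum_i\delta_i\operatorname{Cov}(f,\zeta_i).
$$

*Proof.* Let the tree stop after $T$ queries, and continue it admissibly through all the $\zeta_i$. Take independent sequences $U,V$ of independent uniform variables. Generate $X$ by answering query $j$ with $U_j$. This gives an ordering $i_1,i_2,\dots$, where $i_j$ and the event $\{j\le T\}$ depend only on $U_{<j}$.

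For $0\le j\le T$, generate $Y^j$ in this same ordering from
$$
V_1,\dots,V_j,\ U_{j+1},\dots,U_T,\ V_{T+1},\dots.
$$
Then $f(Y^0)=f(X)$, and $Y^T$ is an independent copy of $X$. Hence
$$
2\operatorname{Var}f\le\sum_j\mathbb E\big[\mathbf 1_{j\le T}\,|f(Y^j)-f(Y^{j-1})|\big].
$$
Fix $U_{<j}$ with $j\le T$, and put $i=i_j$. Every sampling step uses a fresh uniform variable. So $Y^{j-1}$ has law $\mu$, and $Y^j$ has law $\mu$ even given $U_j$. The two samples are comparable, and they coincide if they agree at $i$. Therefore
$$
|f(Y^j)-f(Y^{j-1})|\le\big(f(Y^j)-f(Y^{j-1})\big)\big(Y^j_i-Y^{j-1}_i\big).
$$
The two diagonal terms have mean $\mu(f\zeta_i)$. To the cross terms we apply Harris' inequality in $V$, given $U$. We have $\mathbb E[Y_i^j\mid U]=\mu(\zeta_i)$, while $\mathbb E[Y^{j-1}_i\mid U]$ depends only on $U_{\le j}$. Thus each cross term has mean at least $\mu(f)\mu(\zeta_i)$. The right side consequently has mean at most $2\operatorname{Cov}(f,\zeta_i)$. Summing over $j$ finishes the proof. ∎

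We need two correlation inequalities. The first is that of Monroe and Dunlop [Mon75, Dun76], read in a rotated frame.

**Lemma 8.** For the clock model on a finite graph with free boundary and nonnegative fields,
$$
\operatorname{Cov}(x_u,x_v)\le\langle y_uy_v\rangle .
$$

*Proof.* Put $\alpha=\pi/q$, $X=x\cos\alpha+y\sin\alpha$ and $Y=x\sin\alpha-y\cos\alpha$. Reflecting $X$ or $Y$ preserves the set of spins. Since $x=X\cos\alpha+Y\sin\alpha$, both components feel nonnegative fields.

The computation (1) shows that the law of $|Y|$ satisfies the FKG inequality. Given $|Y|$, the two components are independent. By Griffiths' inequalities, the conditional mean of $X_u$ decreases in $|Y|$ and that of $Y_v$ increases. So $\operatorname{Cov}(X_u,Y_v)\le0$. By the symmetry $y\mapsto-y$, this covariance equals $\sin\alpha\cos\alpha\,(\operatorname{Cov}(x_u,x_v)-\langle y_uy_v\rangle)$. ∎

**Proposition 9** (Ginibre [Gin70]). Give $\Theta^V$ the weight $\exp(\sum_ka_k\cos(k\cdot\theta))$, where $k$ ranges over $(\mathbb Z/q\mathbb Z)^V$ and all $a_k\ge0$. Then each $\langle\cos(l\cdot\theta)\rangle$ is nondecreasing in each $a_k$.

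## 4. Analyzing the boundary influence

### 4.1. The transverse component

Write $\leftrightarrow$ for connection by a path of open $y$-edges. With all fields equal to $h$, let
$$
\pi_t(s)=\mu^\top_{B_s}(0\leftrightarrow\partial B_s),\qquad \pi(s)=\pi_0(s).
$$
By Lemma 6, $\pi_t(s)$ is nonincreasing in $s$. It also bounds the probability of $v\leftrightarrow v+\partial B_s$ in any domain containing $v+B_s$, for all boundary conditions and all fields $h_v\ge h$.

**Lemma 10.** There is $t_0>0$ such that $\pi_t(s)\le Cs^{-1/2}$ for all $t\le t_0$ and $s\ge1$.

*Proof.* Add a transverse field $\lambda\sum_vy_v$ with $|\lambda|\le1$. On the torus of side $2s+1$, the weight is a product of the edge factors
$$
W_\lambda(\theta,\theta')=\exp\Big(\beta\cos(\theta-\theta')+tyy'+\frac{h(x+x')+t(y^2+y'^2)+\lambda(y+y')}{2d}\Big).
$$
Consider the $q^2$ Fourier coefficients $\widehat W_\lambda(k,l)$. At $t=\lambda=0$ they are all strictly positive, as one sees by expanding the exponentials and using $h>0$.

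Negating both angles gives $\overline{\widehat W_\lambda}=\widehat W_{-\lambda}$. Hence $\widehat W_0$ is real, and $\widehat W_0\ge c$ for $t\le t_0$ if $t_0$ is small. Moreover $|\widehat W_\lambda|^2$ is smooth and even in $\lambda$. It follows that
$$
|\widehat W_\lambda(k,l)|\le e^{C\lambda^2}\,\widehat W_0(k,l).
$$
The torus partition function is a polynomial in these coefficients, of degree $d|B_s|$, with nonnegative coefficients. So adding $\lambda$ multiplies it by at most $e^{C\lambda^2s^d}$.

Replacing the torus by $B_s$ with boundary vector $(0,1)$ changes logarithms of partition functions by $O(s^{d-1})$. Jensen's inequality now gives
$$
\lambda\sum_{v\in B_s}\langle y_v\rangle^\top\le C\lambda^2s^d+Cs^{d-1}.
$$
On the other hand, since $B_s\subset v+B_{2s}$,
$$
\langle y_v\rangle^\top=\mu^\top_{B_s}\big(r_v\mathbf 1_{v\leftrightarrow\partial B_s}\big)\ge c\,\pi_t(2s).
$$
Take $\lambda=s^{-1/2}$. ∎

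We use the interval $[0,t_0]$ to improve this rate.

**Lemma 11.** $\pi(s)\le Ce^{-c\sqrt s}$.

*Proof.* Work under $\mu^\top_{B_{2s}}$ with $t\le t_0$. Let $A=\{0\leftrightarrow S_s\}$, and let $P(t)$ be its probability. For large $s$ we have $P(t)\le1/2$.

For $1\le k\le s$, determine $A$ by exploring the $y$-clusters of $S_k$ within $B_s$, querying endpoints before edges. A coordinate is queried only if some vertex $u\in B_s$ within distance one of it is joined to $S_k$. By Lemma 10, this has probability at most $C(1+|k-\|u\|_\infty|)^{-1/2}$. Averaging Lemma 7 over $k$ gives
$$
\sum_i\operatorname{Cov}(\mathbf 1_A,\zeta_i)\ge c\sqrt s\,P(t). \tag{2}
$$

We compare the left side with $P'(t)$. For $y$-edges $e=uv$, put
$$
f(r)=\mu(A\mid r),\qquad D_e(r)=r_ur_v\langle\sigma_u\sigma_v\rangle_r.
$$
Both are increasing in $r$. When $K_e>0$ we have $\partial_t\log(e^{2K_e}-1)\ge1/(\beta+t)$. Therefore
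$$
P'(t)\ge\sum_v\operatorname{Cov}(f,r_v^2)+\sum_e\operatorname{Cov}(f,D_e)+\frac1{\beta+t}\sum_e\mathbb E\operatorname{Cov}(\mathbf 1_A,\omega_e\mid r), \tag{3}
$$
and every term on the right is nonnegative.

For large $C$, the function $Cr_v^2-\operatorname{rank}(r_v)$ is increasing. By FKG, the first sum in (3) controls the vertex terms of (2). For the edge terms,
$$
\operatorname{Cov}(\mathbf 1_A,\omega_e)=\mathbb E\operatorname{Cov}(\mathbf 1_A,\omega_e\mid r)+\operatorname{Cov}(f,p_e),\qquad p_e=\tfrac12(1-e^{-2K_e})(1+\langle\sigma_u\sigma_v\rangle_r).
$$
We claim that $(\beta+t)D_e+C(r_u^2+r_v^2)-p_e$ is increasing in $r$. For coordinates other than $r_u,r_v$, this follows from $K_e\ge\frac12(1-e^{-2K_e})$. An increase of $r_u$ or $r_v$ raises its square by at least $c$, and changes $p_e$ by at most $1$. This proves the claim.

By FKG again, the left side of (2) is at most $CP'(t)$. Integrating over $[0,t_0]$ yields $\pi(2s)\le P(0)\le e^{-c\sqrt s}$. ∎

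### 4.2. The longitudinal component

From now on $t=0$. Let $\nu$ be the clock measure on $B_m$ with free boundary, and let $\nu^0$ be $\nu$ conditioned on $\theta=0$ on $S_m$.

**Lemma 12.** Let $f=\cos(k\cdot\theta)$ with $k$ supported in $B_\ell$, where $m>\ell+1$. Then
$$
0\le\nu^0(f)-\nu(f)\le C_\ell e^{-c\sqrt m}.
$$

*Proof.* Put $\Delta=\nu^0(f)-\nu(f)$. It is nonnegative by Proposition 9, since the conditioning is a limit of large fields.

Add a field $a\ge0$ on $B_\ell$ and a field $b\ge0$ on $S_m$. Integrating the mixed derivative of the logarithm of the partition function gives
$$
I:=\log\frac{\nu^0(\theta=0\text{ on }B_\ell)}{\nu(\theta=0\text{ on }B_\ell)}=\sum_{v\in B_\ell,\,u\in S_m}\int_0^\infty\!\!\int_0^\infty\operatorname{Cov}_{a,b}(x_v,x_u)\,da\,db.
$$
By Lemma 8, the integrand is at most $\langle y_vy_u\rangle_{a,b}$. This is bounded by each of the probabilities of $v\leftrightarrow u$, of $\theta_v\ne0$, and of $\theta_u\ne0$. These are at most $\pi(m-\ell-1)$, $Ce^{-ca}$ and $Ce^{-cb}$, respectively. Taking their geometric mean and using Lemma 11, we get $I\le C_\ell e^{-c\sqrt m}$.

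For $\lambda,a\ge0$, let
$$
\Phi(\lambda,a)=\log\frac{\nu^0\big(\exp(\lambda f+a\sum_{B_\ell}x_v)\big)}{\nu\big(\exp(\lambda f+a\sum_{B_\ell}x_v)\big)}.
$$
Proposition 9 gives $\partial_a\Phi\ge0$. Hence $\Phi(\lambda,0)\le\Phi(\lambda,\infty)=I$. Also $\partial_\lambda^2\Phi\ge-1$, as it is a difference of variances of $f$. Thus $\lambda\Delta-\lambda^2/2\le I$. Taking $\lambda=\Delta$ gives $\Delta^2\le2I$. ∎

### 4.3. Arbitrary boundary spins

**Lemma 13.** For any two assignments of unit vectors to $\partial B_s$, the resulting laws of the spins in $B_\ell$ are within $C_\ell e^{-c\sqrt s}$ in total variation. The bound is uniform in the fields $h_v\ge h$.

*Proof.* Fix one assignment, take $s$ large, and put $m=\lfloor s/4\rfloor$.

*Negative $x$-signs.* Let $N$ be the set of vertices joined by open $x$-edges to boundary vertices of negative $x$-sign. Put $a_j=\mathbb E|N\cap B_j|$.

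For $j<s$, condition on $r$ and on the $x$-edges not meeting $B_j$. Let $M\subseteq N\cap S_{j+1}$ be the vertices of $S_{j+1}$ joined to the negative boundary by these edges. The remaining $x$-edges follow a random-cluster measure conditioned on $M$ not being connected to the ghost. This condition has probability at least $e^{-2\beta|M|}$, since it suffices to close the edges from $M$ to $B_j$.

Before imposing the condition, the ghost edge of a vertex with $\bar r_v>0$ is open with probability at least $c$, given all other edges. So the conditional probability of $|N\cap B_j|\ge n$ is at most $e^{2\beta|M|}(1-c)^n$. Moreover, $N\cap B_j$ is empty if $M$ is. It follows that
$$
a_j\le C\,\mathbb E|M|\le C(a_{j+1}-a_j),
$$
and hence $a_{2m+1}\le Ce^{-cs}$.

*The boundary $y$-cluster.* Reveal all coordinates other than those of $B_{2m}$. Except with probability $Ce^{-cs}$, the revealed edges join no vertex of $\partial B_{2m}$ to the negative $x$-boundary. In that case the remaining law is some $\mu^\xi_{B_{2m}}$, conditioned only on opposite $y$-signs not being connected. This is a decreasing event.

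Let $W=\{v\in B_{2m}:v\leftrightarrow\partial B_{2m}\}$. By FKG, the set $W$ meets $B_m$ with conditional probability at most $|B_m|\pi(m)$.

*The remaining spins.* Suppose that neither exception occurs, and reveal $W$ and $r|_W$. Consider the spins in $U=B_{2m}\setminus W$, together with the $x$-signs $\tau_w$ on $W\cup\partial B_{2m}$. Their weight is the product of:

- the clock weight on $U$ with free boundary;
- a ferromagnetic Ising weight in $\tau$, with nonnegative fields and with wirings;
- for each edge $uw$ with $u\in U$ and $w\notin U$, the factor
$$
\exp\big(\beta\bar r_w\tau_w\cos\theta_u-\beta r_w|\sin\theta_u|\big).
$$

The last term in the exponent comes from the closed $y$-edge. It has the sign needed for Ginibre's inequality, because
$$
-|\sin\theta|=-\frac2\pi+\frac4\pi\sum_{j\ge1}\frac{\cos2j\theta}{4j^2-1}.
$$
An Ising sign is a clock spin with an infinite coefficient of $\cos2\theta$, and a wiring is an infinite coupling. So the whole weight is a limit of weights covered by Proposition 9. In particular, it is invariant under $\theta\mapsto-\theta$.

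Let $k$ be supported in $B_\ell$. Removing all terms except the clock weight on $B_m$ gives $\nu$. Adding an infinite field on $S_m$ gives $\nu^0$. Hence the conditional mean of $e^{ik\cdot\theta}$ is real and lies between $\nu(\cos (k\cdot\theta))$ and $\nu^0(\cos (k\cdot\theta))$. These two numbers do not depend on the boundary assignment. Lemma 12 and Fourier inversion finish the proof. ∎

## 5. From mixing to zeros

We adapt the arguments of [MO94, HS22, Ott20, DL26]. We give the details because we need uniformity in the fields.

### 5.1. Monotone dynamics

Work on a large torus. Give every vertex a Poisson clock of rate one, and attach independent uniform variables to each ring. At a ring of $v$, resample the coordinates of $\{v\}$ by quantiles, in a fixed order starting with $r_v$. Let $\eta$ be the stationary chain.

For a box $B$, the *upper chain* starts at the highest configuration and keeps all coordinates other than those of $B$ frozen. At a ring of $v\in\partial B$, it resamples just the two copies of the edge from $v$ to $B$. The *lower chain* is defined symmetrically. Their stationary laws are $\mu_B^\top$ and $\mu_B^\bot$.

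When driven by the same randomness, these two chains enclose $\eta$. They also enclose the chains of any larger box started no later. For updates inside $B$, this is Lemma 6. For an update at $v\in\partial B$, the other coordinates of $\{v\}$ are frozen at their extreme values. So the conditional law of each resampled edge bounds the corresponding law in the enclosed chain.

Let $\varphi(n)$ be the supremum, over the fields, of the probability that the two chains of $B_n$ disagree on the coordinates of $\{0\}$ after time $n$.

**Lemma 14.** $\varphi(n)=O(n^{-k})$ for every $k$.

*Proof.* Let $F$ be the sum of the ranks, in our order, of the coordinates of $\{0\}$. Put
$$
\psi(s)=\sup\big(\mu^\top_{B_s}(F)-\mu^\bot_{B_s}(F)\big),
$$
where the supremum is over the fields. The mean of $F$ given the spins is a uniformly bounded function of the spins in $B_1$. Thus $\psi(s)\le Ce^{-c\sqrt s}$ by Lemma 13.

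With probability at least $c$, an update at $v$ sets $r_v=0$, opens its ghost edge and closes its other edges. This holds uniformly in the current state and in $h_v\ge h$. So the chains of a fixed box converge uniformly in the fields. Consequently $\lim\varphi(n)\le\psi(s)$ for every $s$, and $\varphi(n)\downarrow0$.

We claim that, for $s\le n$,
$$
\varphi(2n)\le|B_s|\varphi(n)^2+\psi(s). \tag{4}
$$
Run the two chains of $B_{2n}$ from time $-2n$. They disagree on the coordinates of $B_s$ at time $-n$ with probability at most $|B_s|\varphi(n)$. Whatever has happened by then, they disagree at the origin at time $0$ with probability at most $\varphi(n)$. This accounts for the first term.

Next, define chains $\eta^\top,\eta^\bot$ in $B_s$, started at time $-n$ from the values of $\eta$, with the outside frozen at the two extremes. If the chains of $B_{2n}$ agree on $B_s$ at time $-n$, they equal $\eta$ there. They are then enclosed by $\eta^\bot$ and $\eta^\top$. The initial law lies stochastically between $\mu^\bot_{B_s}$ and $\mu^\top_{B_s}$. So monotonicity gives $\mathbb E[F(\eta^\top_0)-F(\eta^\bot_0)]\le\psi(s)$, which proves (4).

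Finally, put $\varepsilon_j=\varepsilon2^{-kj}$ and $s_j=\lceil\log^3(1/\varepsilon_j)\rceil$. For small $\varepsilon$, we have $|B_{s_j}|\varepsilon_j^2+\psi(s_j)\le\varepsilon_{j+1}$ for all $j$. Choose $n_0$ with $\varphi(n_0)\le\varepsilon$ and $s_j\le2^jn_0$ for all $j$. Then (4) gives $\varphi(2^jn_0)\le\varepsilon_j$ by induction. ∎

### 5.2. Good and bad cells

Fix a large $L$, and let the side of the torus be a large multiple of $L$. Call a vertex $u$ *settled* if both of the following hold.

- No open $y$-path joins $u$ to $u+S_L$.
- If an open $x$-path of lattice edges joins $u$ to $u+S_L$, then $u$ is joined to the ghost within $u+B_L$.

In equilibrium, $u$ is unsettled with probability at most $\pi(L-1)+(1-c)^L$. The second term arises because such an $x$-path has at least $L$ vertices, each with a ghost edge that is open with conditional probability at least $c$.

Divide the torus into cubes of side $L$, and $(-\infty,0]$ into intervals of length $L$. A *cell* is the product of a cube and an interval. Distances between cells are $\ell^\infty$ distances between their indices.

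For a given cell, enlarge its cube by $2L$, and start the two chains of this box a time $L$ before its interval. The cell is *good* if, throughout its closed interval, the chains agree on the coordinates of all vertices within $L$ of the cube, and every vertex of the cube is settled. Otherwise it is *bad*. This depends only on the randomness in cells within distance $3$.

**Lemma 15.** The probability that a cell is bad tends to $0$ as $L\to\infty$, uniformly in the fields and the torus.

*Proof.* At a fixed time, the conditions fail with probability at most
$$
(3L)^d\big(\varphi(L)+\pi(L-1)+(1-c)^L\big).
$$
Only $M=O(L^d)$ clocks are involved. After the first failure, none of them rings for time $1/M$ with probability $e^{-1}$. Integrating over time therefore costs a factor $O(L^{d+1})$. Now apply Lemmas 11 and 14. ∎

We recover the spins from $\eta_0$ as follows. Give each vertex two independent fair signs, and count them as part of the randomness of its *top* cell, the one ending at time $0$. The cluster of the ghost has sign $+$. Every other cluster takes the sign of its first vertex in a fixed ordering.

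For a top cell $Q$, let $\mathcal K(Q)$ consist of $Q$ and all bad cells reachable from it through bad cells by steps of length at most $3$. Cells at mutual distance at least $7$ are good or bad independently. So, if $p$ bounds the probability in Lemma 15,
$$
\mathbb P(n\text{ given cells are all bad})\le p^{\,n/13^{d+1}}. \tag{5}
$$
For large $L$, the size of $\mathcal K(Q)$ thus has an exponential tail.

**Lemma 16.** Let $K$ be a finite set of cells. The event $\{\mathcal K(Q)=K\}$ is determined by the randomness within distance $6$ of $K$. On this event, so are the spins within distance $L$ of the cube of $Q$.

*Proof.* The first claim follows from the definitions. For the second, we go forward in time through the layers of cells that meet $K$.

In a given layer, let $R$ be the union of the cubes of $K$. All other cubes within $3L$ of $R$ belong to good cells, so their coordinates are known throughout the layer. The coordinates of $R$ are known at the start of the layer, since each preceding cell is good or belongs to $K$.

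An update at $v\in R$ requires the neighbouring values of $r$. It also requires the connections among the neighbours of $v$ and the ghost that avoid $v$. Consider an open path of lattice edges that starts within $L$ of $R$ and leaves the $3L$-neighbourhood of $R$. It visits a vertex $u$ at distance $2L$ from $R$, and later reaches $u+S_L$.

The vertex $u$ is settled. So the path is an $x$-path, and it is joined to the ghost within $u+B_L$. This box lies in the known region and avoids $R$. Hence all required connections can be read from the known region, and every update in $R$ can be computed.

The same argument at time $0$ shows that each relevant cluster either lies in the known region or is known to contain the ghost. This determines its sign. ∎

### 5.3. Proof of Theorem 2 and Theorem 3

We prove a stronger statement that allows arbitrary small local perturbations. Let $\langle\cdot\rangle_\Lambda$ denote the clock measure with couplings $\beta$, fields $h_v\ge h$, and $\theta=0$ outside $\Lambda$.

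**Theorem 17.** There is $\varepsilon>0$, depending only on $q,d,\beta,h$, such that
$$
\Big\langle\prod_{v\in\Lambda}(1+f_v)\Big\rangle_\Lambda\ne0
$$
whenever each $f_v$ is a complex function of the spins in $v+B_1$ with $|f_v|\le\varepsilon$.

*Proof.* Embed a neighbourhood of $\Lambda$ in a torus as above. Outside $\Lambda$, put $f_v=0$ and use a field $H\ge h$. For a top cell $Q$, let $1+G_Q$ be the product of the $1+f_v$ over its cube. Then $|G_Q|\le\gamma:=(1+\varepsilon)^{L^d}-1$.

Expand $\mathbb E\prod_Q(1+G_Q)$ over sets $A$ of top cells and over the values of $\mathcal K(Q)$ for $Q\in A$. Split $\bigcup_{Q\in A}\mathcal K(Q)$ into components, calling cells adjacent when their distance is at most $12$. By Lemma 16, the expectation factorises over these components. We obtain a sum as in Proposition 4, with
$$
w(\Gamma)=\sum_{A}\mathbb E\Big[\prod_{Q\in A}G_Q\ ;\ \bigcup_{Q\in A}\mathcal K(Q)=\Gamma\Big].
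$$
Here $A$ ranges over the nonempty sets of top cells in $\Gamma$. On the indicated event all cells of $\Gamma\setminus A$ are bad. So (5) gives
$$
|w(\Gamma)|\le\big(\gamma+p^{1/13^{d+1}}\big)^{|\Gamma|}.
$$
Choose $L$ large and then $\varepsilon$ small. Only sets containing a top cell have nonzero weight. Proposition 4 therefore bounds the modulus of the expectation below by a positive number that depends on the torus but not on $H$. As $H\to\infty$, the torus measure converges to $\langle\cdot\rangle_\Lambda$. ∎

*Proof of Theorem 3.* Choose $h_v\ge h$ with $|z_v-h_v|\le\delta$, and assign each edge to one of its endpoints in $\Lambda$. The ratio of the complex partition function to the real one then has the form in Theorem 17, with $|f_v|\le e^{(2d+1)\delta}-1$. Take $\delta$ small. ∎

*Proof of Theorem 2.* By Theorem 3, the functions $|B_s|^{-1}\log Z_{B_s}$ are analytic on a fixed complex polydisk around $(\beta,h)$. Their real parts are uniformly bounded above, and they converge at real points. By Vitali's theorem the limit is analytic. This proves part 1.

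Lemma 13 gives uniqueness of the Gibbs measure, so the torus measures converge to it. By Lemma 16 and (5), outside an event of probability $O(e^{-cn})$, a local observable equals a function of the randomness within spatial distance $n$ of its support. This proves part 2.

Finally, apply Theorem 17 with all fields equal to $h'\ge h$ and with $f_v$ depending only on $\theta_v$. It shows that $w(h')\in\Omega$. Part 3 follows from Lemma 5. ∎

## 6. Concluding remarks

Question 1 remains open for odd $q\ge5$. Lemmas 6 and 8 need two perpendicular reflection axes, which an odd polygon does not have. The example of $q=3$ suggests that a replacement must use the size of $q$.

We also do not reach arbitrary graphs. Lemma 10 uses translation invariance and the small boundary of a box. Aligned boundary spins are covered because they are limits of large fields, whereas free boundaries of irregular regions are not. Finally, our $\delta$ depends on the temperature and is not explicit. It would be interesting to know whether clock models have a zero-free sector around the positive axis on every graph, as plane rotators do [Dun79].
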